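\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Sharp total variation universality for growing corners of orbital beta processes}
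\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuenca proved that a fixed number of bottom levels of the orbital beta process converge weakly to the Gaussian beta corners process. We determine exactly how many levels are Gaussian, for every $\beta>0$ and with no assumption on the top row. The bottom $m$ of the $N$ levels approach the Gaussian beta corners process in total variation if and only if $m/N\to0$ and an explicit sum of squares of Chebyshev statistics of the top row tends to zero. For $1\ll m\ll N$, the distance is asymptotically an error function of the square root of that sum. The threshold is $m\asymp N^{1/3}$ for a generic limiting spectrum. Special spectra give the thresholds $N^{1-2/r}$ for $r\ge4$, and $N$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}
Conjugate a real diagonal $N\times N$ matrix by a Haar-distributed orthogonal, unitary or symplectic matrix, and record the eigenvalues of all its top-left corners. The law of this interlacing array extends from $\beta=1,2,4$ to all $\beta>0$. The extension is called the orbital beta process.

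Cuenca \cite[Theorems 1.5 and 2.5]{C} showed that the bottom $m$ levels, suitably rescaled, converge weakly to the Gaussian beta corners process. In his theorem $m$ is fixed and the top row is \emph{regular}: its entries are $O(N)$, and the empirical measure of the entries divided by $N$ converges. Assiotis and Najnudel \cite{AN} then classified all limits for fixed $m$, with necessary and sufficient conditions for convergence. For $\beta=1,2$, Meckes and Meckes \cite{MM} obtained Wasserstein bounds that allow $m=o(N^{1/4})$ for regular top rows.

Here both $m$ and the top row are arbitrary, and the distance is total variation. We give a necessary and sufficient condition for Gaussian behavior and compute the distance across the transition.

\subsection{Orbital beta processes}
Fix $\theta=\beta/2>0$. Let $\W_n=\{x\in\R^n:x_1\ge\dots\ge x_n\}$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. Given $x\in\W_n$, sample a Dirichlet vector $(w_1,\dots,w_n)$ with all parameters equal to $\theta$. Let $y\in\W_{n-1}$ be the zeros of $\sum_jw_j\prod_{l\ne j}(z-x_l)$. This defines a Markov kernel $\Lambda_{n,n-1}$, continuous in $x$. If the $x_j$ are distinct, then $w$ is determined by $(x,y)$, and $y$ has the Dixon--Anderson density
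\begin{equation}\label{DA}
\frac{\Gamma(\theta n)}{\Gamma(\theta)^n}\,\frac{\Delta(y)}{\Delta(x)}\prod_{j=1}^nw_j^{\theta-1}
\end{equation}
on the set of vectors interlacing with $x$; see \cite[Section 1]{AN} and \cite[Proposition 4.2.1]{F}.

The \emph{orbital beta process with top row} $a\in\W_N$ is the Markov chain $x^{(N)}=a,x^{(N-1)},\dots,x^{(1)}$ with these transitions. We write $\Lambda_{n,j}$ for the kernel from level $n$ to level $j$, and $P_n$ for the law of $x^{(n)}$.

The \emph{Gaussian beta ensemble} $Q_n$ is the law on $\W_n$ with density proportional to $\Delta(x)^{2\theta}e^{-\theta|x|^2/2}$. It satisfies $Q_n\Lambda_{n,j}=Q_j$. The same chain started from $Q_m$ is the \emph{Gaussian beta corners process}. Since the transitions agree, the total variation distance between the two arrays $(x^{(1)},\dots,x^{(m)})$ equals
\[
\TV_m(a):=\sup_A|P_m(A)-Q_m(A)|.
\]
This is nondecreasing in $m$. For $\beta=1,2,4$, conjugation invariance shows that it is also the distance between the $m\times m$ corner of the random matrix and the GOE, GUE or GSE.

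\subsection{Main results}
Let $T_k$ be the Chebyshev polynomial with $T_k(z+z^{-1})=z^k+z^{-k}$. For $x\in\W_n$ and $k\ge1$, put
\[
c_k(x)=\sum_{i=1}^nT_k\Big(\frac{x_i}{\sqrt n}\Big)+n\mathbf 1_{k=2},\qquad \D_t(x)=\Big(\sum_{k\ge1}\frac{t^k}{k}\,c_k(x)^2\Big)^{1/2}\in[0,\infty].
\]
The term $n\mathbf 1_{k=2}$ centers $c_k$ at the semicircle law on $[-2,2]$. Throughout, $N\to\infty$, the sequences $a=a(N)\in\W_N$ and $m=m(N)\in\{1,\dots,N-1\}$ are arbitrary, and
\[
t=m/N.
\]
The process commutes with affine maps, so any centering and scaling can be absorbed into $a$.

\begin{thm}\label{thm:iff}
We have $\TV_m(a)\to0$ if and only if $t\to0$ and $\D_t(a)\to0$.
\end{thm}

\begin{thm}\label{thm:profile}
Let $\Phi$ be the standard normal distribution function. If $m\to\infty$ and $t\to0$, then
\[
\TV_m(a)=2\Phi\Big(\frac{\sqrt\theta}{2}\,\D_t(a)\Big)-1+o(1).
\]
\end{thm}

Since the sequences are arbitrary, the error term is uniform over all top rows. Both theorems follow from a comparison with a Gaussian sequence model, which also covers $m$ proportional to $N$. Put
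\[
\mu_k=(\theta^{-1}-1)\mathbf 1_{k\text{ even}},\qquad Z_k(x)=\sqrt{\theta/k}\,\big(c_k(x)-\mu_k\big).
\]

\begin{thm}\label{thm:key}
Fix $\tau<1$ and $M<\infty$. Suppose that $m\to\infty$ and that there is $\delta=\delta(N)\in(0,1]$ with
\[
\delta\log m\to\infty,\qquad(1+\delta)t\le\tau,\qquad\D_{(1+\delta)t}(a)\le M.
\]
Then
\[
\TV_m(a)=d_{\mathrm{TV}}\Big(\bigotimes_{k\ge1}\mathrm N\big(t^{k/2}Z_k(a),\,1-t^k\big),\ \bigotimes_{k\ge1}\mathrm N(0,1)\Big)+o(1).
\]
\end{thm}

When $m\asymp N$, Theorem \ref{thm:iff} rules out convergence for every top row. In that regime we compute the distance only under the hypothesis of Theorem \ref{thm:key}.

In the setting of \cite{C}, the results read as follows.

\begin{cor}\label{cor}
Take a regular sequence of top rows with a nondegenerate limiting measure. Center and scale it so that the empirical measure $\sigma_N$ of the points $a_i/\sqrt N$ has mean $0$ and variance $1$. Let $\sigma=\lim\sigma_N$.
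\begin{enumerate}
\item If $m=o(N^{1/3})$, then $\TV_m(a)\to0$.
\item Let $r\ge3$. Suppose that $f_r:=\int T_r\,d\sigma\ne0$ and that $\int T_k\,d\sigma_N=O(1/N)$ for $3\le k<r$. If $m/N^{1-2/r}\to u\in[0,\infty]$, then
\[
\TV_m(a)\to2\Phi\Big(\frac{|f_r|}2\sqrt{\theta u^r/r}\Big)-1.
\]
\end{enumerate}
If instead the points $a_i/\sqrt N$ are the $N$-quantiles of the semicircle law, then $\TV_m(a)\to0$ if and only if $m=o(N)$.
\end{cor}

The number $f_r$ is the $r$-th free cumulant of $\sigma$. Thus nonzero skewness gives the threshold $N^{1/3}$, while an equally spaced top row gives $N^{1/2}$. The scaling in \cite{C} uses the limiting variance instead of the empirical one. This gives $c_2(a)=o(N)$, which is harmless for fixed $m$. So the main theorem of \cite{C} follows, with convergence in total variation.

\subsection{Methodology}
The kernels $\Lambda_{n,j}$ are diagonal in the basis of generalized Hermite polynomials. One cannot simply sum the resulting series for the $\chi^2$ divergence, which may be huge even when the total variation distance is small. We instead split a test function into three ranges of degrees.

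For low degrees, we compare the generator of Dyson Brownian motion, written in the variables $c_k$, with an Ornstein--Uhlenbeck operator. This gives the Gaussian model. It also transfers rigidity from $Q_n$ to $P_n$. For intermediate degrees, up to $m^{3/2}$, rigidity and a Harnack inequality give pointwise bounds. These reach below the spacing of the particles, so they let us transfer an estimate on the logarithmic energy. That estimate bounds the density of a truncation of $P_n$ by $e^{Cm}$, which is enough for the remaining degrees.

\subsection{Related literature}
The threshold $N^{1/3}$ is analogous to the transition from Wishart to Gaussian ensembles, found by Jiang and Li \cite{JL} and by Bubeck, Ding, Eldan and R\'acz \cite{BDER}. R\'acz and Richey \cite{RR} computed its profile. It agrees with Corollary \ref{cor} for $r=3$ and $\theta=1/2$, with $N/f_3^2$ degrees of freedom. The exponents $1-2/r$ appear in the higher-order approximations of Wishart matrices by Ch\'etelat and Wells \cite{CW}. For Wishart matrices the density is explicit, whereas we have no usable formula for the density of $P_m$.

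Several of our tools have known sources. Chebyshev polynomials diagonalize Gaussian global fluctuations \cite{J,CD}, including those of corners \cite{B}. The intertwining behind Lemma \ref{lem:link} is known; see \cite{RS}. Lemma \ref{lem:harnack} is a form of Wang's Harnack inequality \cite{W}. Lemma \ref{lem:L} is in the spirit of \cite{OV,AN}. Low-degree projections of likelihood ratios are surveyed in \cite{KWB}. Recently, \cite{HKKLMT} and \cite{CL} deduced total variation bounds from low-degree bounds after adding noise. In our problem no noise is added, and all smoothing must come from the kernels $\Lambda_{n,j}$.

\subsection{Organization of the article}
Section \ref{sec:prelim} collects facts on $Q_n$ and its orthogonal polynomials. Section \ref{sec:summary} states four estimates, from which Section \ref{sec:main} deduces the main results. The estimates are proved in Sections \ref{sec:low} and \ref{sec:reg}.

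\subsection{Notation}
\begin{itemize}
\item Constants $C,c>0$ may depend on $\theta,\tau,M$. Inequalities are claimed for large $m$ or $n$.
\item We write $|x|$ and $|x|_\infty$ for the Euclidean and maximum norms, and $p_k(x)=\sum_ix_i^k$.
\item We write $\nu(F)=\int F\,d\nu$. The norm $\|F\|_q$ is that of $L^q(Q_n)$, where $n$ is the number of variables of $F$.
\item We fix $\kappa=\min(\theta,1)/100$.
\end{itemize}

\section{The Gaussian beta ensemble and Hermite polynomials}\label{sec:prelim}

\subsection{Properties of the Gaussian beta ensemble}
Let $\NN(u)$ be $n$ times the semicircle measure of $(u/\sqrt n,\infty)$. We use four known facts.

\smallskip
(G1) By the rigidity theorem \cite[Theorem 2.4]{BEY}, valid for all $\beta>0$, the following holds for each $\epsilon>0$. Outside an event of $Q_n$-probability at most $e^{-n^{c(\epsilon)}}$,
\[
\sup_u\big|\#\{i:x_i>u\}-\NN(u)\big|\le n^\epsilon,\qquad|x|_\infty\le2\sqrt n+n^{-1/7}.
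\]

(G2) The tridiagonal model \cite{DE} and Gershgorin's theorem give $\big\||x|_\infty\big\|_q\le C\sqrt{n+q}$ for $q\ge1$.

\smallskip
(G3) Put $A_n=\sum_{j\le n}(j\log j-j)$ and $\En(x)=\frac12|x|^2-2\log\Delta(x)+A_n$. Mehta's integral is
\[
\int_{\W_n}\Delta(x)^{2\theta}e^{-\theta|x|^2/2}dx=\frac{(2\pi)^{n/2}}{n!}\,\theta^{-n/2-\theta n(n-1)/2}\prod_{j=1}^n\frac{\Gamma(1+j\theta)}{\Gamma(1+\theta)}.
\]
By Stirling's formula its logarithm is $\theta A_n-\frac n2\log n+O(n)$. Hence $Q_n$ has density
\begin{equation}\label{Qdensity}
\exp\big(-\theta\En(x)+\tfrac n2\log n+O(n)\big).
\end{equation}
The same formula at $\theta/2$ and $3\theta/2$ gives $Q_n(e^{\pm\theta\En/2})\le e^{Cn}$. So $\|\En\|_q\le Cn$ for $q\le n$.

\smallskip
(G4) Let $x\sim Q_n$, and let $w$ and $y$ be as in the definition of $\Lambda_{n,n-1}$. Let $b_i$ be minus the residue of $\big(\sum_jw_j/(z-x_j)\big)^{-1}$ at $y_i$, so that $1/b_i=\sum_jw_j/(y_i-x_j)^2$. Then the variables $\theta b_i$ are independent Gamma$(\theta)$ variables; see \cite{FR} and \cite[Chapter 4]{F}. Keeping only the term $j=i$ gives
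\begin{equation}\label{gap}
x_i-x_{i+1}\ge\sqrt{w_ib_i}.
\end{equation}

Call $x\in\W_n$ \emph{rigid} if
\[
\sup_u\big|\#\{i:x_i>u\}-\NN(u)\big|\le n^\kappa,\qquad|x|_\infty\le2\sqrt n+n^{-1/10}.
\]
Since $\NN$ has Lipschitz constant $\sqrt n/\pi$, a rigid $x$ satisfies
\begin{equation}\label{spread}
x_i-x_{i+l}\ge l/\sqrt n\qquad\text{for }l\ge4n^\kappa.
\end{equation}
Let $\NN(\gamma_i)=i$ with $|\gamma_i|\le2\sqrt n$, and put $\hat\imath=\min(i,n+1-i)$. For rigid $x$ we have $|x_i-\gamma_i|\le Cn^{\kappa-1/6}\hat\imath^{-1/3}$ if $\hat\imath\ge4n^\kappa$, and $|x_i-\gamma_i|\le Cn^{-1/10}$ otherwise. Hence $|x-\gamma|^2\le Cn^{2\kappa}$. With (G1) and (G2), this gives
\begin{equation}\label{R}
R(x):=\int|x-x'|^2\,Q_n(dx')\le Cn^{2\kappa}\qquad\text{for rigid }x.
\end{equation}

\subsection{Bessel functions and Hermite polynomials}
Equip symmetric functions with the scalar product in which the products $\prod_kp_k^{r_k}$ are orthogonal, with squared norms $\prod_kr_k!\,(k/\theta)^{r_k}$. Let $J_\lambda$ be the Jack functions, normalized to be orthonormal. Put
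\[
[n]_\lambda=\prod_{(i,j)\in\lambda}\Big(n-(i-1)+\frac{j-1}\theta\Big).
\]
The multivariate Bessel function in $n$ variables has the expansion \cite[Section 4]{OO}
\[
\B_x(y)=\sum_{\ell(\lambda)\le n}\frac{J_\lambda(x)J_\lambda(y)}{\theta^{|\lambda|}[n]_\lambda}=\B_y(x).
\]
For the process with top row $x$, let $\xi_k=p_1(x^{(k)})-p_1(x^{(k-1)})$, with $p_1(x^{(0)})=0$. By \cite[Propositions 3.3 and 4.1]{C},
\begin{equation}\label{bessel}
\B_x(y)=\E\,e^{\sum_ky_k\xi_k},\qquad\E\,\B_{x^{(j)}}(y_1,\dots,y_j)=\B_x(y_1,\dots,y_j,0^{n-j}).
\end{equation}
These identities extend to $x$ with equal coordinates by continuity.

The generalized Hermite polynomials $H_\lambda$ in $n$ variables are defined by
\[
e^{-|y|^2/2\theta}\,\B_x(y)=\sum_{\ell(\lambda)\le n}\frac{H_\lambda(x)J_\lambda(y)}{\theta^{|\lambda|}[n]_\lambda}.
\]
We use the following results of \cite[Propositions 3.1, 3.7 and 3.9]{BF}, in our normalization. The polynomial $H_\lambda$ has top homogeneous part $J_\lambda$. The $H_\lambda$ form an orthogonal basis of $L^2(Q_n)$, with $\|H_\lambda\|_2^2=[n]_\lambda$. They satisfy $\LL H_\lambda=-|\lambda|H_\lambda$, where
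\[
\LL=\frac1\theta\sum_i\partial_i^2+2\sum_{i\ne j}\frac1{x_i-x_j}\,\partial_i-\sum_ix_i\partial_i.
\]
Finally, for $0<\rho<1$ and $b=\theta\rho^2/(2-2\rho^2)$, we have Mehler's formula
\begin{equation}\label{mehler}
K(x,y):=\sum_\lambda\rho^{|\lambda|}\frac{H_\lambda(x)H_\lambda(y)}{[n]_\lambda}=C_{n,\rho}\,e^{-b(|x|^2+|y|^2)}\,\B_x(2by/\rho).
\end{equation}

Let $\HH_d$ be the span of the $H_\lambda$ with $|\lambda|=d$. We write $F_d$, $F_{\le d}$ and $F_{>d}$ for the corresponding orthogonal projections of $F$.

\begin{lem}\label{lem:link}
Let $j<n$ and $\ell(\lambda)\le j$. Then $\Lambda_{n,j}J_\lambda=\frac{[j]_\lambda}{[n]_\lambda}J_\lambda$ and $\Lambda_{n,j}H_\lambda=\frac{[j]_\lambda}{[n]_\lambda}H_\lambda$. For $F\in\HH_d$,
\[
\|\Lambda_{n,j}F\|_2\le\Big(1+\frac d{\theta n}\Big)^{-\theta(n-j)/2}\|F\|_2.
\]
\end{lem}
\begin{proof}
Compare coefficients of $J_\lambda(y)$ in the second identity of \eqref{bessel}, before and after multiplying by $e^{-|y|^2/2\theta}$. This gives the two formulas. The squared singular values of $\Lambda_{n,j}$ are therefore $[j]_\lambda/[n]_\lambda$. Reading the boxes of $\lambda$ row by row, we get
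\[
\frac{[j]_\lambda}{[n]_\lambda}\le\prod_{r=0}^{d-1}\frac{\theta j+r}{\theta n+r}\le\exp\Big(-\theta(n-j)\sum_{r=0}^{d-1}\frac1{\theta n+r}\Big).
\]
The last sum is at least $\log(1+d/\theta n)$.
\end{proof}

\begin{lem}\label{lem:harnack}
For $F\in\HH_d$ and $x\in\W_n$, we have $|F(x)|\le e^{\sqrt{\theta dR(x)}}\,\|F\|_2$.
\end{lem}
\begin{proof}
Take $\rho=e^{-s}$ in \eqref{mehler}, so that $b\le\theta/4s$. By \eqref{bessel}, $x\mapsto\B_x(y)=\B_y(x)$ is log-convex on $\R^n$. Therefore
\[
K(x,y)^2\le e^{2b|x-x'|^2}K(x',y)\,K(2x-x',y).
\]
The kernel $K$ is symmetric and Markov with respect to $Q_n$. So Cauchy--Schwarz gives
\[
e^{-2b|x-x'|^2}\rho^{2d}F(x)^2\le\int K(x',y)F(y)^2\,Q_n(dy).
\]
Integrate over $x'\sim Q_n$ and use Jensen's inequality. We obtain $F(x)^2\le e^{2sd+\theta R(x)/2s}\|F\|_2^2$. Now optimize in $s$.
\end{proof}

\subsection{The Gaussian space}
Let $\G$ be the $L^2$ space of independent standard normal variables $Z_1,Z_2,\dots$, with norm $\|\cdot\|$. Give $Z_k$ degree $k$. Let $\G_d$ be the span of the products $\prod_k\mathrm{He}_{r_k}(Z_k)$ of classical Hermite polynomials with $\sum_kkr_k=d$. Let $\sE$ be the operator that acts as $d$ on $\G_d$.

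For a polynomial $G\in\G$ and $x\in\W_n$, write $G[x]=G(Z_1(x),Z_2(x),\dots)$. Every symmetric polynomial in $x$ of degree at most $d$ equals $G[x]$ for some $G\in\G_{\le d}$.

For $v,s\in\ell^2$ with $0\le s_k\le\tau$, let $\M(v,s)\in\G$ be the density of $\bigotimes_k\mathrm N(v_k,1-s_k)$. Gaussian integration gives
\begin{equation}\label{MM}
\langle\M(v,s),\M(v',s')\rangle=\prod_k(1-s_ks_k')^{-1/2}\exp\frac{2v_kv_k'-s_k'v_k^2-s_kv_k'^2}{2(1-s_ks_k')}.
\end{equation}
So $(v,s)\mapsto\M(v,s)$ is bounded and uniformly continuous on bounded subsets of its domain. Write $\M_t$ for this density when $v_k=t^{k/2}Z_k(a)$ and $s_k=t^k$. The classical Mehler formula says that
\begin{equation}\label{OU}
\langle\M_t,G\rangle=(t^{\sE/2}G)[a]\qquad\text{for polynomials }G.
\end{equation}

\section{Summary of the estimates}\label{sec:summary}

The first estimate concerns $Q_n$ alone.

\begin{prop}\label{prop:norm}
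If $d\le n^{1/7}$ and $G,G'\in\G_{\le d}$, then
\[
Q_n\big(G[x]\,G'[x]\big)=\langle G,G'\rangle+O(n^{-1/7})\|G\|\,\|G'\|.
\]
\end{prop}

For the other three, assume the hypotheses of Theorem \ref{thm:key}. Set
\begin{gather*}
h=\lfloor\delta m/4\rfloor,\qquad m_1=m+h,\qquad m_2=m+2h,\qquad p=2\lceil\log^3m\rceil,\\
d_0=\lfloor m^{3\kappa}\rfloor,\qquad d_1=\lfloor m/\log m\rfloor,\qquad d_2=\lfloor m^{3/2}\rfloor.
\end{gather*}
A quantity is \emph{negligible} if it is at most $m^Ce^{-p}$. A \emph{rigid truncation} of $P_n$ is a measure $0\le\nu\le P_n$, carried by rigid configurations, such that $P_n-\nu$ has negligible mass.

By Lemma \ref{lem:link}, whenever $m\le j$ and $j+h/2\le n\le m_2$,
\begin{equation}\label{contract}
\|\Lambda_{n,j}F\|_2\le e^{-c\delta m\log(1+d/m)}\|F\|_2\qquad(F\in\HH_d).
\end{equation}

\begin{prop}\label{prop:low}
(a) If $m\le n\le m_2$ and $F$ is a symmetric polynomial of degree at most $d_1$, then $|P_n(F)|\le C\delta^{-1/2}\|F\|_2$.

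(b) Uniformly in $G\in\G_{\le d_0}$, we have $P_m(G[x])=\langle\M_t,G\rangle+o(1)\|G\|$.
\end{prop}

\begin{prop}\label{prop:trunc}
Let $m\le j$ and $j+h/2\le n\le m_2$, and let $\nu$ be a rigid truncation of $P_n$. Uniformly over symmetric polynomials $F$ in $j$ variables of degree at most $d_2$,
\[
\nu(\Lambda_{n,j}F)=P_j(F_{\le d_0})+o(1)\|F\|_2.
\]
\end{prop}

\begin{prop}\label{prop:density}
There is a rigid truncation $\nu$ of $P_{m_1}$ with $\nu\le e^{Cm}Q_{m_1}$.
\end{prop}

\section{Proof of the main theorems}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:key}}

\emph{Step 1.} Let $f$ be a measurable function on $\W_m$ with $|f|\le1$. Let $\nu$ be as in Proposition \ref{prop:density}, and write $\Lambda=\Lambda_{m_1,m}$. By \eqref{contract} and $\delta\log m\to\infty$,
\[
|\nu(\Lambda f_{>d_2})|\le e^{Cm}\|\Lambda f_{>d_2}\|_2\le e^{Cm-c\delta m\log m}\to0.
\]
Proposition \ref{prop:trunc} now gives, uniformly in $f$,
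\[
P_m(f)=\nu(\Lambda f)+o(1)=\nu(\Lambda f_{\le d_2})+o(1)=P_m(f_{\le d_0})+o(1).
\]
Let $g$ be the symmetric polynomial of degree at most $d_0$ with $Q_m(gF)=P_m(F)$ for all symmetric polynomials $F$ of degree at most $d_0$. Then $P_m(f_{\le d_0})=Q_m(gf)$. Hence
\[
\TV_m(a)=\tfrac12\|g-1\|_1+o(1).
\]
Let $\M^\circ$ be the projection of $\M_t$ onto $\G_{\le d_0}$. Its norm is bounded by \eqref{MM}. Propositions \ref{prop:norm} and \ref{prop:low}(b) show that $\|g-\M^\circ[x]\|_2\to0$.

\smallskip
\emph{Step 2.} It remains to show that $\|\M^\circ[x]-1\|_1=\E|\M_t-1|+o(1)$. Put $v_k=t^{k/2}Z_k(a)$ and $k_*=\lceil\log^2m\rceil$. Since $\sum_k(1+\delta)^kv_k^2\le C$, we have $\sum_{k>k_*}v_k^2\to0$.

Fix $\epsilon>0$. In $\M_t$, replace $s_k=t^k$ by $0$ for $k>L$, and replace $v_k$ by $0$ for $k>k_*$. By \eqref{MM}, this changes $\M_t$ by at most $\epsilon$ in norm if the constant $L$ is large.

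The new density depends only on $Z_1,\dots,Z_L$ and on one unit linear combination $Z_*$ of $Z_{L+1},\dots,Z_{k_*}$. As a function of these $L+1$ variables, it ranges over a compact subset of $L^2$. So there is a polynomial $\Pi(Z_1,\dots,Z_L,Z_*)$, with ordinary degree and coefficients bounded in terms of $\epsilon$, such that $\|\M_t-\Pi\|\le2\epsilon$.

We have $\Pi\in\G_{\le d_0}$, and hence $\|\M^\circ-\Pi\|\le2\epsilon$. By Proposition \ref{prop:norm}, $\|\M^\circ[x]-\Pi[x]\|_2\le3\epsilon$. The same proposition, with $G'=1$, shows that under $Q_m$ the joint moments of $(Z_1,\dots,Z_L,Z_*)[x]$ converge to those of a standard Gaussian vector. Thus $\|\Pi[x]-1\|_1=\E|\Pi-1|+o(1)$. Let $\epsilon\to0$. \qed

\subsection{Two lemmas on the top row}
The first lemma shows that the margin $\delta$ is automatically available when $t\to0$.

\begin{lem}\label{lem:room}
Suppose that $m\to\infty$, $t\to0$ and $\D_t(a)\le M$. Then there is $\delta\in(0,1]$ with $\delta\log m\to\infty$ and $\D_{(1+\delta)t}(a)\le C(M)$.
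\end{lem}
\begin{proof}
Assume $t\le1/4$. Let $k_0\ge4$ be the least even integer with $Nt^{k_0/2}\le1$. Then $k_0\le4+2\log m/\log(1/t)=o(\log m)$.

For each $i$ with $|a_i|>2\sqrt N$, write $|a_i|/\sqrt N=z_i+z_i^{-1}$ with $z_i>1$. Put $\zeta_i=\sqrt t\,z_i$ and $s_k=\sum_i\zeta_i^k$. For $k\ge k_0$,
\[
t^{k/2}|c_k(a)|\le s_k+2^{1+k_0-k},\qquad\text{and}\qquad t^{k/2}c_k(a)\ge s_k-2^{1+k_0-k}\ \text{ if $k$ is even}.
\]
The second inequality gives $\sum_{k\ge k_0,\ k\text{ even}}s_k^2/k\le C$.

If some $\zeta_i$ exceeds $e^{-\eta/k_0}$, the terms with $k\le k_0/\eta$ contribute at least $c\log(1/\eta)-C$ to this sum. So $\max_i\zeta_i\le e^{-\eta/k_0}$ for some $\eta=\eta(M)\in(0,1)$. In particular $s_k$ is nonincreasing, and the terms with $k\le2k_0$ show that $s_{2k_0}\le C$. Hence $s_k\le Ce^{-\eta k/k_0}$ for $k\ge2k_0$.

Take $\delta=\eta/k_0$. The terms with $k<2k_0$ contribute at most $e^2M^2$ to $\D_{(1+\delta)t}(a)^2$. The others contribute at most $C+C\sum_{k\ge2k_0}e^{-\eta k/k_0}/k\le C$.
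\end{proof}

For $x\in\W_n$ put $\pi_k(x)=p_k(x/n)$. Consider the Lindeberg-type condition
\begin{equation}\label{L}
(\pi_1,\pi_2,\pi_4)(a)\to(0,1,0).\tag{L}
\end{equation}

\begin{lem}\label{lem:L}
(a) Condition \eqref{L} holds if and only if $\D_{1/N}(a)\to0$. In that case $\D_{j/N}(a)\to0$ for every fixed $j$.

(b) If $m\to\infty$ and no subsequence satisfies \eqref{L}, then $\D_t(a)\to\infty$ and $\TV_m(a)\to1$.

(c) If $\TV_m(a)\to0$, then \eqref{L} holds and $t\to0$.
\end{lem}
\begin{proof}
(a) For $k=1,2,4$, the number $N^{-k/2}c_k(a)$ equals $\pi_1$, $\pi_2-1$ and $\pi_4-(4\pi_2-2)/N$ respectively. For $k\ge3$, the bound $|T_k(u)|\le2+2|u|^k$ gives $N^{-k/2}|c_k(a)|\le2N^{1-k/2}+2\pi_2\pi_4^{(k-2)/4}$. Both claims follow.

(b) We have $\D_t(a)\ge\sqrt m\,\D_{1/N}(a)\to\infty$ by (a). Put $s=1+|\pi_1(a)|+\pi_2(a)^{1/2}$, so that $|\pi_k(a)|\le s^k$. For fixed $\lambda$, Lemma \ref{lem:link} gives $\E J_\lambda(x^{(m)}/m)=(1+O(1/m))J_\lambda(a/N)$. Expanding $p_k$ and $p_k^2$ in Jack functions, we get
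\[
\E\big(\pi_k(x^{(m)})-\pi_k(a)\big)^2=O(s^{2k}/m).
\]
Along a subsequence, $s$ is bounded or tends to infinity. In either case, $(\pi_1,\pi_2,\pi_4)(x^{(m)})$ stays away from $(0,1,0)$ with probability tending to one. Under $Q_m$ this vector tends to $(0,1,0)$ in probability, by (G1).

(c) The increments $\xi_k$ in \eqref{bessel} are exchangeable, since $\B_a$ is symmetric. Also $\xi_N=\sum_jw_ja_j$. So $x^{(1)}=\xi_1$ has the law of $\sum_jw_ja_j$, and by assumption it converges to $\mathrm N(0,1/\theta)$.

Write $w_j=\Gamma_j/\sum_l\Gamma_l$ with independent Gamma$(\theta)$ variables, and put $\alpha_j=a_j/\theta N$. By the law of large numbers, $S=\sum_j\alpha_j\Gamma_j$ has the same limit. The modulus of its characteristic function gives $\sum_j\log(1+y^2\alpha_j^2)\to y^2/\theta^2$. Comparing $y^2=1$ and $y^2=2$, we find
\[
\sum_j\log\Big(1+\frac{\alpha_j^4}{1+2\alpha_j^2}\Big)\to0.
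\]
Hence $\max_j|\alpha_j|\to0$, $\pi_2(a)\to1$ and $\pi_4(a)\to0$. The variance of $S$ is now bounded, so $\pi_1(a)=\E S\to0$. This proves \eqref{L}.

Next, $\Var\xi_1=(N\pi_2(a)-\pi_1(a)^2)/(\theta N+1)\to1/\theta$. The $\xi_k$ are exchangeable and have a deterministic sum, so
\[
\Var\big(p_1(x^{(m)})/\sqrt m\big)=\frac{N-m}{N-1}\Var\xi_1=\frac{1-t}\theta+o(1).
\]
Under $Q_m$, the variable $p_1/\sqrt m$ has law $\mathrm N(0,1/\theta)$. Variance is lower semicontinuous under weak convergence, so $t\to0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:iff} and \ref{thm:profile}}
In both proofs we may pass to subsequences.

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Suppose first that $\D_t(a)$ is bounded. By Lemma \ref{lem:room}, Theorem \ref{thm:key} applies. By Pinsker's inequality, replacing the variances $1-t^k$ by $1$ changes the distance by $O(t)$. The vector of means has norm $\sqrt\theta\,\D_t(a)+O(t)$. Two standard Gaussian product measures whose means are at distance $\ell$ have total variation distance $2\Phi(\ell/2)-1$. This gives the formula.

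Now suppose that $\D_t(a)\to\infty$. We must show that $\TV_m(a)\to1$. By Lemma \ref{lem:L}(b) we may assume \eqref{L}. Fix $M$, and let $m'<m$ be the largest level with $\D_{m'/N}(a)\le M$. Then $m'\to\infty$ by Lemma \ref{lem:L}(a). Lemma \ref{lem:room}, applied at level $m'$, gives $M<\D_{(m'+1)/N}(a)\le C(M)$. By the first case,
\[
\TV_m(a)\ge\TV_{m'+1}(a)\ge2\Phi(\sqrt\theta M/2)-1-o(1).
\]
Let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
We may assume that $m\to\infty$ or that $m$ is constant. In the first case, use Theorem \ref{thm:profile} and Lemma \ref{lem:L}(c).

Let $m$ be constant. If $\TV_m(a)\to0$, then $\D_t(a)\to0$ by parts (c) and (a) of Lemma \ref{lem:L}. Conversely, suppose that $\D_t(a)\to0$. By part (a), there is $m'\to\infty$ with $m'/N\to0$ and $\D_{m'/N}(a)\to0$. Then $\TV_m(a)\le\TV_{m'}(a)\to0$ by Theorem \ref{thm:profile}.
\end{proof}

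\begin{proof}[Proof of Corollary \ref{cor}]
Here $c_1(a)=c_2(a)=0$, and $c_k(a)=N\int T_k\,d\sigma_N=O(NC^k)$ for $k\ge3$. So $\D_t(a)^2=O(N^2t^3)$ as $t\to0$, which gives (1).

In case (2), $\D_t(a)^2=(f_r^2/r+o(1))N^2t^r+O(t^3)$ as $t\to0$. Apply the two theorems. When $u=\infty$, monotonicity in $m$ reduces the claim to $t\to0$.

For semicircle quantiles, $|c_k(a)|$ is at most the total variation of $T_k$ on $[-2,2]$, which is $4k$. So $\D_t(a)\to0$ whenever $t\to0$.
\end{proof}

\section{Proof of the low-degree estimates}\label{sec:low}

\subsection{The generator in Chebyshev variables}
Let $U_k(z+z^{-1})=z^k+z^{k-2}+\dots+z^{-k}$, and put $\su_k=\sum_iU_k(x_i/\sqrt n)$. Then $\su_0=n$. For $k\ge1$ we have $\su_k=c_k+c_{k-2}+\cdots$, summed over positive indices. We use the identities
\begin{gather*}
T_k'=kU_{k-1},\qquad uU_{k-1}(u)=U_k(u)+U_{k-2}(u),\qquad\frac{U_{k-1}(u)-U_{k-1}(u')}{u-u'}=\sum_{i+j=k-2}U_i(u)U_j(u'),\\
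U_{k-1}'=\sum_{0\le j\le k-2,\ j\equiv k}(j+1)U_j,\qquad U_{k-1}U_{l-1}=\sum_{|k-l|\le j\le k+l-2,\ j\equiv k+l}U_j,
\end{gather*}
where congruences are modulo $2$. Separating the terms that contain $\su_0$, we get
\begin{align*}
\LL c_k&=-k(c_k-\mu_k)+\frac kn\bigg(\sum_{\substack{i+j=k-2\\i,j\ge1}}\su_i\su_j+(\theta^{-1}-1)\sum_{\substack{1\le j\le k-2\\j\equiv k}}(j+1)\su_j\bigg),\\
\frac1\theta\nabla c_k\cdot\nabla c_l&=\frac{k^2}\theta\mathbf 1_{k=l}+\frac{kl}{\theta n}\sum_{\substack{|k-l|\le j\le k+l-2\\j\ge1,\ j\equiv k+l}}\su_j.
\end{align*}

On polynomials in $\G$, define $\alpha_k=\sqrt k\,\partial/\partial Z_k$. Its adjoint is $\alpha_k^*=\sqrt k\,Z_k-\alpha_k$, and $\sE=\sum_k\alpha_k^*\alpha_k$. Multiplication by $c_k$ is the operator $\mu_k+\theta^{-1/2}(\alpha_k+\alpha_k^*)$, and $k\,\partial/\partial c_k=\sqrt\theta\,\alpha_k$. The chain rule gives
\[
\LL(G[x])=(\LL_nG)[x],\qquad\LL_n=-\sE+\frac1n\V,
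\]
where $\V$ does not depend on $n$. Expanding each $\su_j$ in the $c$'s, we find $\V=\sum_{r\ge2}\V_r$ with
\begin{equation}\label{Vr}
\V_r=\sum_{i,j\ge1}O(r)\,c_ic_j\alpha_{i+j+r}+\sum_{j\ge1}O\big(r(j+r)\big)\,c_j\alpha_{j+r}+\sum_{k+l>r}O(r)\,c_{k+l-r}\alpha_k\alpha_l.
\end{equation}
Each $O(\cdot)$ is a scalar coefficient, bounded uniformly in the indices. The operator $\V_r$ lowers degrees by at least $r$.

\begin{lem}\label{lem:V}
Put $\V(\rho)=\rho^{-\sE}\V\rho^{\sE}$. The norm of $\V(\rho)$ on $\G_{\le d}$ is at most $C\rho^2d^2$ for $0<\rho\le\sqrt\tau$, and at most $C\rho^2d^6$ for $0<\rho\le1$.
\end{lem}
\begin{proof}
For $G\in\G_{\le d}$ we have $\alpha_kG=0$ when $k>d$. Moreover,
\[
\sum_k\|\alpha_kG\|^2\le d\|G\|^2,\qquad\sum_{k,l}\|\alpha_k\alpha_lG\|^2\le d^2\|G\|^2.
\]
For coefficients $\omega$ bounded by $1$ and any $r\ge1$, Cauchy--Schwarz gives the following bounds on $\G_{\le d}$:
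\begin{equation}\label{ladder}
\begin{gathered}
\Big\|\sum_j\omega_j\alpha_j^*\alpha_{j+r}\Big\|\le d,\qquad\Big\|\sum_{k+l=r}\omega_k\alpha_k\alpha_l\Big\|\le d^{3/2},\\
\Big\|\sum_{i,j}\omega_{ij}\alpha_i^*\alpha_j^*\alpha_{i+j+r}\Big\|\le d^2,\qquad\Big\|\sum_{k+l>r}\omega_{kl}\alpha_{k+l-r}^*\alpha_k\alpha_l\Big\|\le d^2.
\end{gathered}
\end{equation}
For example, the matrix element of the third operator between unit vectors $G',G\in\G_{\le d}$ is at most
\[
\sum_{i,j}\|\alpha_i\alpha_jG'\|\,\|\alpha_{i+j+r}G\|\le d\Big(\sum_kk\|\alpha_kG\|^2\Big)^{1/2}\le d^2.
\]

Conjugation by $\rho^{\sE}$ multiplies \eqref{Vr} by $\rho^r$ and replaces each $c_j$ by $\theta^{-1/2}\alpha_j^*+\epsilon_j$, where $\epsilon_j=\rho^j\mu_j+\theta^{-1/2}\rho^{2j}\alpha_j$. We have $\|\epsilon_j\|\le C\rho^j\sqrt d$, and $\epsilon_j$ commutes with every $\alpha_k$.

Expand the products. For each fixed choice of the indices of the factors $\epsilon_j$, move these factors to the left or right end and apply \eqref{ladder} or $\|\alpha_k\|\le\sqrt d$ to the rest. Only $j+r\le d$ matters in the second sum of \eqref{Vr}. We obtain
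\[
\|\rho^{-\sE}\V_r\rho^{\sE}\|\le Cr\rho^r\Big(1+\sum_{j\le d}\rho^j\Big)^2d^2.
\]
Now sum over $2\le r\le d$.
\end{proof}

\subsection{Conjugation to the Ornstein--Uhlenbeck operator}
On the finite-dimensional space $\G_{\le d}$, put $W(s)=e^{-s\LL_n}e^{-s\sE}$. Then $W(0)=1$ and $W'(s)=-n^{-1}W(s)\V(e^{-s})$. By Lemma \ref{lem:V}, the limit $W_n=W(\infty)$ exists. It satisfies $\LL_nW_n=-W_n\sE$, and $W_n-1$ strictly lowers degrees.

The operator $\rho^{-\sE}W(s)\rho^{\sE}$ solves the same equation with $\V(\rho e^{-s})$. So Gr\"onwall's inequality gives, on $\G_{\le d}$,
\begin{equation}\label{W}
\|W_n-1\|\le e^{Cd^6/n}-1,\qquad\|\rho^{-\sE}W_n\rho^{\sE}-1\|\le e^{Cd^2/n}-1\quad(\rho\le\sqrt\tau).
\end{equation}

The map $\prod_k\mathrm{He}_{r_k}(Z_k)\mapsto\prod_k(\sqrt{\theta/k}\,p_k)^{r_k}$ is an isometry from $\G_d$ onto the homogeneous symmetric functions of degree $d$. Let $e_\lambda\in\G_{|\lambda|}$ correspond to $J_\lambda$. The polynomial $(W_ne_\lambda)[x]$ is an eigenfunction of $\LL$ with eigenvalue $-|\lambda|$, and its top homogeneous part is $n^{-|\lambda|/2}J_\lambda$. Hence
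\[
(W_ne_\lambda)[x]=n^{-|\lambda|/2}H_\lambda(x)\qquad(|\lambda|\le n).
\]

Define $\sC_ne_\lambda=n^{-|\lambda|}[n]_\lambda\,e_\lambda$. On $\G_{\le d}$ with $d\le n/2$, the eigenvalues of $\sC_n$ are $e^{O(d^2/n)}$. For $G,G'$ in this space, the norm formula for $H_\lambda$ and Lemma \ref{lem:link} give
\begin{align}
Q_n\big((W_nG)[x]\,(W_nG')[x]\big)&=\langle G,\sC_nG'\rangle,\label{Qform}\\
P_n\big((W_nG)[x]\big)&=\big(W_N\,(n/N)^{\sE/2}\,\sC_n\sC_N^{-1}G\big)[a].\label{Pform}
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Apply \eqref{Qform} to $W_n^{-1}G$ and $W_n^{-1}G'$. By \eqref{W}, both $W_n^{-1}$ and $\sC_n$ are $1+O(n^{-1/7})$ on $\G_{\le d}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
For $t'\le\tau$ put $\widetilde W_{t'}=t'^{-\sE/2}W_Nt'^{\sE/2}$.

(a) Take $t'=(1+\delta)t$. Then $n/(Nt')\le1-\delta/4$, and $\|\M_{t'}\|\le C$ by \eqref{MM}. Let $F\in\HH_d$ with $d\le d_1$, and write $F=(W_nG)[x]$ with $G\in\G_d$. By \eqref{Pform} and \eqref{OU},
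\[
P_n(F)=\Big(\frac n{Nt'}\Big)^{d/2}\big\langle\M_{t'},\widetilde W_{t'}\sC_n\sC_N^{-1}G\big\rangle.
\]
By \eqref{W} and \eqref{Qform},
\[
|P_n(F)|\le Ce^{-\delta d/8+Cd^2/m}\|F\|_2\le Ce^{-\delta d/16}\|F\|_2,
\]
because $d_1/m=o(\delta)$. Sum over $d$ by Cauchy--Schwarz.

(b) In the same way, $P_m(G[x])=\langle\M_t,\widetilde W_t\sC_m\sC_N^{-1}W_m^{-1}G\rangle$. Each of the four operators is $1+o(1)$ on $\G_{\le d_0}$, and $\|\M_t\|\le C$.
\end{proof}

\section{Proof of the regularity estimates}\label{sec:reg}

In this section the hypotheses of Theorem \ref{thm:key} hold, and all levels lie in $[m,m_2]$. Note that $e^{C/\delta}=m^{o(1)}$.

\subsection{Transfer of band-limited statistics}
Say that a measure $\nu$ on $\W_n$ of mass at most one \emph{has range} $d$ if $|\nu(F)|\le m\|F\|_2$ for all symmetric polynomials $F$ of degree at most $d$. By Proposition \ref{prop:low}(a), $P_n$ has range $d_1$.

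\begin{lem}\label{lem:transfer}
Let $\nu$ have range $d\in\{d_1,d_2\}$, and suppose that $\Xi\sqrt{m+d}\le m^{-\kappa/4}d$. Let $F$ be a smooth symmetric function on $\R^n$ whose directional derivatives satisfy
\[
|\partial_v^rF(x)|\le m^3(2\Xi|v|_\infty)^r\qquad\text{for all }r\ge3\text{ and }x,v\in\R^n.
\]
If $\|F\|_{2p}\le B$ with $B\ge1/m$, then $\nu(|F|>10B)\le e^{-p}$.
\end{lem}
\begin{proof}
Let $r$ be the largest even integer not exceeding $d/p$. Let $T$ be the Taylor polynomial of $F$ at $0$ of degree $r-1$. Then $|F-T|\le\varrho:=m^3(2\Xi)^rp_r/r!$. By (G2),
\[
\|\varrho\|_{2p}\le m^5\big(C\Xi\sqrt{m+d}/r\big)^r\le m^{-2}.
\]
Both $T^p$ and $\varrho^p$ are symmetric polynomials of degree at most $d$, and $p$ is even. Therefore
\[
\|F\|_{L^p(\nu)}\le m^{1/p}\big(\|T\|_{2p}+\|\varrho\|_{2p}\big)\le m^{1/p}(B+2m^{-2})\le3B.
\]
Apply Markov's inequality.
\end{proof}

Fix an even Schwartz probability density $\varphi$ whose Fourier transform is supported in $[-1,1]$.

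\begin{lem}\label{lem:rigid}
The $P_n$-probability that $x$ is not rigid is negligible.
\end{lem}
\begin{proof}
Let $\chi(u)=\int_{-\infty}^u\varphi$ and $\Xi=m^{1/2-\kappa/2}$. Put $F_u(x)=\sum_i\chi(\Xi(x_i-u))$. All derivatives of $\chi$ are bounded by $1$, so Lemma \ref{lem:transfer} applies to $F_u$ and $F_u-\NN(u)$, with $\nu=P_n$ and $d=d_1$.

We have $F_u=\int\#\{i:x_i>u+v/\Xi\}\,\varphi(v)\,dv$. So (G1) gives $\|F_u-\NN(u)\|_{2p}\le Cm^{\kappa/2}$. Outside an event of negligible $P_n$-probability, it follows that $|F_u-\NN(u)|\le Cm^{\kappa/2}$ for all $u\in m^{-1}\mathbb Z$ with $|u|\le3\sqrt n$.

Put $\eta=m^{\kappa/4}/\Xi$. The decay of $\varphi$ gives
\[
F_{u+\eta}-1\le\#\{i:x_i>u\}\le F_{u-\eta}+1.
\]
Hence the counting function is within $Cm^{3\kappa/4}$ of $\NN(u)$ for $|u|\le\frac52\sqrt n$.

For $u=2\sqrt n+n^{-1/10}$, (G1) gives $\|F_u\|_{2p}\le1/m$. So $F_u<1/2$ outside an event of negligible probability. This forces $x_1<u$. The lower edge is treated in the same way.
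\end{proof}

\subsection{Proof of Proposition \ref{prop:trunc}}
Assume $\|F\|_2=1$ and write $\Lambda=\Lambda_{n,j}$.

\smallskip
\emph{Step 1.} Let $d_0<d\le d_2$. For rigid $x$, Lemma \ref{lem:harnack}, \eqref{R} and \eqref{contract} give
\[
|\Lambda F_d(x)|\le\exp\big(Cm^\kappa\sqrt d-c\delta m\log(1+d/m)\big)\le e^{-m^\kappa}.
\]
For the last inequality, treat $d\le m$ and $d>m$ separately and use $\delta\ge1/\log m$. Hence $\nu(\Lambda F_{>d_0})=o(1)$.

Put $F^\circ=\Lambda F_{\le d_0}$. Since $P_n(F^\circ)=P_j(F_{\le d_0})$, it remains to show that $(P_n-\nu)(|F^\circ|)=o(1)$.

\smallskip
\emph{Step 2.} We bound $F^\circ$ pointwise. By \eqref{contract} and Proposition \ref{prop:norm}, for $d\le d_0$ we can write $\Lambda F_d=G_d[x]$ with $G_d\in\G_{\le d}$ and $\|G_d\|\le2\rho^d$, where $\rho=e^{-c\delta}$. Put
\[
S=\sum_{k\le d_0}\frac{\rho^k}{1+\rho^k}Z_k^2.
\]
Recall that $\sum_lr^l\,\mathrm{He}_l(z)^2/l!=(1-r^2)^{-1/2}e^{rz^2/(1+r)}$. By Cauchy--Schwarz in the Hermite basis of $\G_{\le d}$,
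\[
G_d^2\le\|G_d\|^2\rho^{-d}\prod_k(1-\rho^{2k})^{-1/2}\,e^S\le4\rho^de^{C/\delta}e^S.
\]
Summing $|G_d|$ over $d$, we get
\begin{equation}\label{pointwise}
|F^\circ(x)|\le m\,e^{S[x]/2}\qquad\text{for all }x.
\end{equation}
We also need a second moment. Gaussian hypercontractivity \cite[Chapter 5]{Ja} gives $\|G^2\|\le3^{d_0}\|G\|^2$ on $\G_{\le d_0}$. Since $P_n$ has range $d_1$, Proposition \ref{prop:norm} yields
\begin{equation}\label{second}
P_n\big((F^\circ)^2\big)\le8m\,3^{d_0}.
\end{equation}

\emph{Step 3.} Put $X=\rho^{-1/4}S/2$. Since $2\rho^{k-1/4}/(1+\rho^k)\le\rho^{k/4}$, in the Gaussian space we have
\[
\|e^X\|^2\le\prod_k(1-\rho^{k/4})^{-1/2}\le e^{C/\delta}.
\]
Let $L=10d_0$ and $\Pi=\sum_{l\le L}X^l/l!$. Then $\frac12e^{\min(X,L)}\le\Pi\le e^X$, because a Poisson variable of mean at most $L$ has median at most $L$. The degree of $\Pi$ is at most $20d_0^2\le n^{1/7}$. So the range of $P_n$ and Proposition \ref{prop:norm} give
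\begin{equation}\label{expmoment}
P_n\big(e^{\min(X[x],L)}\big)\le4m\|\Pi\|\le m^2.
\end{equation}

Put $u_0=\log^{5/2}m$, and split the integral $(P_n-\nu)(|F^\circ|)$ according to the value of $X[x]$.
\begin{itemize}
\item On $\{X\le u_0\}$, \eqref{pointwise} bounds it by $me^{u_0}$ times a negligible quantity.
\item On $\{u_0<X\le L\}$, \eqref{pointwise} and \eqref{expmoment} bound it by $m^3e^{-(1-\rho^{1/4})u_0}\le m^3e^{-c\delta u_0}$.
\item On $\{X>L\}$, \eqref{second}, \eqref{expmoment} and Cauchy--Schwarz bound it by $(8m^33^{d_0}e^{-10d_0})^{1/2}$.
\end{itemize}
All three bounds tend to zero. \qed

\subsection{Proof of Proposition \ref{prop:density}}
In Steps 1--3, let $n\in\{m_1,m_1+1\}$. Put
\[
\Xi=m^{3/5},\qquad\Psi(u)=\log(1+u^{-2}),\qquad Y(x)=\sum_{i\ne j}\Psi\big(\Xi(x_i-x_j)\big).
\]

\emph{Step 1.} We show that, under the Gaussian law,
\begin{equation}\label{Y}
\|Y\|_{2p}\le Cm^{1-4\kappa}.
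\end{equation}
In \eqref{gap}, write $w_i=\Gamma_i/\sum_l\Gamma_l$ and $b_i=\Gamma_i'/\theta$. Each of the families $(\Gamma_i)$ and $(\Gamma_i')$ consists of independent Gamma$(\theta)$ variables. Let $\Omega$ be the event that $x$ is rigid and $\sum_l\Gamma_l\le2\theta n$.

On $\Omega$, use \eqref{spread} for the pairs with $|i-j|\ge4n^\kappa$ and \eqref{gap} for the others. This gives
\[
Y\le Cm^{4/5}+Cm^\kappa\sum_i\big(\Psi(cm^{1/10}\Gamma_i)+\Psi(cm^{1/10}\Gamma_i')\big).
\]
We have $\Psi(u)\le Cu^{-50\kappa}$ and $50\kappa<\theta$. So each term of the sum has mean at most $Cm^{-5\kappa}$. Its $L^{2p}$ norm is at most $Cp$, since $\Psi(u)\le C(1+|\log u|)$. Applying the Marcinkiewicz--Zygmund inequality to each family, the sum has $L^{2p}$ norm at most $Cm^{1-5\kappa}+Cp^{3/2}\sqrt m$.

In all cases, $Y\le Cm\sum_i(1+|\log w_i|+|\log b_i|)$, so $\|Y\|_{4p}\le m^3$. The complement of $\Omega$ has probability at most $e^{-m^c}$. By H\"older's inequality it contributes $o(1)$, which proves \eqref{Y}.

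\smallskip
\emph{Step 2.} We show that, outside an event of negligible $P_n$-probability,
\begin{equation}\label{mingap}
\min_i(x_i-x_{i+1})\ge e^{-m^{2\kappa}}.
\end{equation}
Consider one transition $x\to y$ with weights $w$. If $x_i>x_{i+1}$, the equation $\sum_jw_j/(y_i-x_j)=0$ gives $w_{i+1}/(y_i-x_{i+1})\le1/(x_i-y_i)$. Hence $y_i-x_{i+1}\ge\frac12w_{i+1}(x_i-x_{i+1})$. Symmetrically, $x_i-y_i\ge\frac12w_i(x_i-x_{i+1})$. Both bounds are trivial when $x_i=x_{i+1}$. Therefore
\[
y_i-y_{i+1}\ge\tfrac12w_{i+1}(x_i-x_{i+2}).
\]

Let $s=\lceil8m^\kappa\rceil$. Outside an event of negligible probability, $x^{(n+s)}$ is rigid and all weights in the next $s$ transitions exceed $2e^{-\log^4m}$. Iterating the last inequality, we get
\[
x^{(n)}_i-x^{(n)}_{i+1}\ge e^{-s\log^4m}\big(x_i^{(n+s)}-x_{i+s+1}^{(n+s)}\big).
\]
Now \eqref{spread} gives \eqref{mingap}.

\smallskip
\emph{Step 3.} We show that $|\En(x)|\le Cm$ outside an event of negligible $P_n$-probability.

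Let $\nu_n$ be the law of $x^{(n)}$ restricted to the event that $x^{(m_2)}$ is rigid. By Lemma \ref{lem:rigid}, $P_n-\nu_n$ has negligible mass. By Propositions \ref{prop:trunc} and \ref{prop:low}(a), $\nu_n$ has range $d_2$.

Let $\ell=\varphi*\log|\cdot|$ and $\omega=\varphi*(1+u^2)^{-1}$. The functions $\ell'$ and $\omega$ have bounded Fourier transforms supported in $[-1,1]$. So all their derivatives are bounded by a single constant. Since $\varphi$ is an even Schwartz density,
\[
\big|\log|u|-\ell(u)\big|\le C\Psi(u),\qquad\frac c{1+u^2}\le\omega(u)\le C\Psi(u).
\]
Define
\[
F^{(1)}=\frac{|x|^2}2-\sum_{i\ne j}\big(\ell(\Xi(x_i-x_j))-\log\Xi\big)+A_n,\qquad F^{(2)}=\sum_{i\ne j}\omega\big(\Xi(x_i-x_j)\big).
\]
Then $|\En-F^{(1)}|\le CY$ and $0\le F^{(2)}\le CY$. By (G3) and \eqref{Y}, we have $\|F^{(1)}\|_{2p}\le Cm$ and $\|F^{(2)}\|_{2p}\le Cm^{1-4\kappa}$.

Lemma \ref{lem:transfer} applies to both functions, with $\nu=\nu_n$ and $d=d_2$. So, outside an event of negligible probability, $|F^{(1)}|\le Cm$ and $F^{(2)}\le Cm^{1-4\kappa}$. Under \eqref{mingap}, we also have $Y\le Cm^{2\kappa}F^{(2)}\le m$. Hence $|\En|\le Cm$.

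\smallskip
\emph{Step 4.} Let $n=m_1+1$, $x=x^{(n)}$ and $y=x^{(n-1)}$, and let $w$ be the weights of this transition. Let $A$ be the event that $x$ and $y$ are rigid and that
\[
|\En(x)|+|\En(y)|+\Big|\sum_j\log(nw_j)\Big|\le Cm.
\]
For large $C$, its complement has negligible probability. This follows from Lemma \ref{lem:rigid}, Step 3, and Cram\'er's theorem for the Gamma variables that represent $w$.

On $A$, the coordinates of $x$ are distinct, and interlacing gives $\big||x|^2-|y|^2\big|\le C|x|_\infty^2\le Cm$. Since $A_n-A_{n-1}=n\log n-n$, the definition of $\En$ yields
\[
\frac{\Delta(y)}{\Delta(x)}=e^{-\frac n2\log n+O(m)}.
\]
Also, by Stirling's formula,
\[
\frac{\Gamma(\theta n)}{\Gamma(\theta)^n}\prod_jw_j^{\theta-1}=e^{n\log n+O(m)}.
\]
So on $A$ the transition density \eqref{DA} equals $e^{\frac n2\log n+O(m)}$. By \eqref{Qdensity}, the density of $Q_{n-1}$ at $y$ has the same form. Their ratio is therefore at most $e^{Cm}$ on $A$. Integrating over $x$, we see that the law of $y$ restricted to $A$ is the required rigid truncation. \qed

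\end{document}
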